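\documentclass{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\diag}{diag}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\OO}{\mathcal O}
\newcommand{\bG}{\mathbf G}
\newcommand{\bH}{\mathbf H}

\begin{document}
\title{Transcendental growth series of higher rank lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A uniform lattice in a simple Lie group of rank one has rational growth series for every finite generating set. We prove that this fails for a large class of irreducible lattices of higher rank, both uniform and non-uniform. For example, if $n\ge4$, every finite index subgroup of $\SL_n(\ZZ)$ has a finite generating set whose growth series is transcendental, and in fact satisfies no linear differential equation with polynomial coefficients. The same holds for every irreducible lattice of $\QQ$-rank at least two, with the possible exception of those commensurable with $\SL_3$ over $\ZZ$ or over the integers of an imaginary quadratic field.
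\end{abstract}
\maketitle

\section{Introduction}

Cannon's theorem that cocompact groups of hyperbolic isometries have rational growth \cite{Can} is one of the founding results of geometric group theory. It says that the number of elements of word length $k$ eventually satisfies a linear recurrence, however the generators are chosen. Which other groups behave this way is a long-standing problem (see \cite{GH} and the introduction of \cite{DS}). We begin with the terminology.

\begin{definition}
Let $\Gamma$ be a group with a finite symmetric generating set $S$, and let $|\gamma|_S$ denote word length. The \emph{growth series} of $(\Gamma,S)$ is
\[
f_S(t)=\sum_{\gamma\in\Gamma}t^{|\gamma|_S}.
\]
The group is \emph{pan-rational} if $f_S$ is a rational function for every $S$. A power series is \emph{D-finite} if it satisfies a non-trivial homogeneous linear differential equation with polynomial coefficients.
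\end{definition}

Algebraic series are D-finite, so a series that is not D-finite is transcendental.

\begin{remark}
The lattices in our statements lie in connected semisimple real Lie groups with finite center and without compact factors. Commensurability is understood up to finite kernels.
\end{remark}

The main positive results are due to Cannon and Gromov \cite{Can,Gro}, Benson \cite{Ben}, and Duchin and Shapiro \cite{DS}.

\begin{theorem}\label{known}
Hyperbolic groups, finitely generated virtually abelian groups and the three-dimensional integer Heisenberg group are pan-rational.
\end{theorem}

In the other direction, Parry found wreath products with irrational algebraic growth series \cite{Par}. Stoll showed that the five-dimensional Heisenberg group has both rational and transcendental growth series \cite{Sto}, and Bodart found central extensions of the lamplighter group with both rational and non-computable ones \cite{Bod}.

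Theorem \ref{known} covers all uniform lattices of rank one. To our knowledge, pan-rationality has not been decided for any irreducible lattice of higher rank. We decide it for many of them by means of the following criterion.

\begin{theorem}\label{main}
Let $\Gamma$ be a finitely generated group and let $g\in\Gamma$. Suppose that
\begin{enumerate}
\item in some finite-dimensional representation of $\Gamma$, over some field, $g$ has an eigenvalue that is not a root of unity, and
\item the centralizer of $g$ in $\Gamma$ contains a non-abelian free group.
\end{enumerate}
Then every finite subset of $\Gamma$ is contained in a finite symmetric generating set whose growth series is not D-finite.
\end{theorem}

By Benson's theorem, the free group in (2) cannot be replaced by a free abelian group of any rank. In $\SL_n(\ZZ)$ with $n\ge4$, we can take for $g$ a hyperbolic matrix in one diagonal $2\times2$ block and find the free group in another block. The same works in $\SL_2(\ZZ)\times\SL_2(\ZZ)<\Sp_4(\ZZ)$. The hypotheses pass to finite index subgroups, so we obtain:

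\begin{corollary}\label{sl}
Let $\Gamma$ have finite index in $\SL_n(\ZZ)$ with $n\ge4$, or in $\Sp_{2n}(\ZZ)$ with $n\ge2$. Then $\Gamma$ has infinitely many finite generating sets whose growth series are not D-finite. In particular $\Gamma$ is not pan-rational.
\end{corollary}

For a general lattice, finding $g$ is a problem about algebraic groups over number fields. We treat it in the appendix, with the following outcome.

\begin{corollary}\label{lattices}
Let $\Gamma<G$ be an irreducible lattice. The conclusion of Theorem \ref{main} holds for $\Gamma$ in each of the following cases:
\begin{enumerate}
\item $\Gamma$ has $\QQ$-rank at least $2$, and is not commensurable with $\SL_3(\OO_k)$ for $k=\QQ$ or $k$ imaginary quadratic;
\item $G$ has a simple factor of real rank at least $2$ whose Cartan--Killing type is not $A_n$, $D_4$ or $E_6$.
\end{enumerate}
\end{corollary}

The second case includes uniform lattices, for instance all those in $\Sp_{2n}(\RR)$ with $n\ge2$.

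The proof also shows that the growth series of the groups $\SL_n(\ZZ)$ are as complicated as those of arbitrary groups of integer matrices.

\begin{corollary}\label{universal}
Let $n\ge3$, and let $\Lambda<\SL_n(\ZZ)$ be generated by a finite symmetric set $U$ not containing the identity. Then $\SL_{n+2}(\ZZ)$ has finite symmetric generating sets $S\subset S'$ such that the growth series of $(\Lambda,U)$ is
\[
f_U(t)=1+|U|\,t+\frac{t}{2(t-1)}\bigl(f_S(t)-f_{S'}(t)\bigr).
\]
\end{corollary}

The exceptions in Corollary \ref{lattices}(1) are not covered by Theorem \ref{main}. In those groups, a matrix with an eigenvalue that is not a root of unity has three distinct eigenvalues, and hence an abelian centralizer. Also, our generating sets are specially constructed, and we prove nothing about the elementary matrices. So we leave open:

\begin{question}
Is $\SL_3(\ZZ)$ pan-rational? For $n\ge3$, does $\SL_n(\ZZ)$ have at least one finite generating set with rational growth series?
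\end{question}

\noindent\textbf{Outline of the proof and relation to earlier work.}
The examples of irrational growth cited above rest on a description of word length throughout the group. No such description is available for a higher rank lattice, and we never compute a growth series of $\Gamma$. Instead we construct two generating sets $S\subset S'$ whose length functions agree outside an explicit subset of the centralizer of $g$. We then compute $f_S-f_{S'}$ and show that it is not D-finite. The argument does not say which of the two series is responsible.

The model for the construction lies in $\ZZ$. For large $M$, take the generators $\pm1,\dots,\pm(M-2),\pm M$. Adding $\pm(M-1)$ shortens the integers $\pm(kM-1)$ for $k\ge1$, and no others. This is the familiar persistence of gaps near the ends of an iterated sumset \cite{Nat}. To reproduce it in $\Gamma$ we use generators $g^mz$, where $m$ is close to $M$ and $z$ commutes with $g$.

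Two things must then be checked. First, the remaining generators must give no shortcut to the elements we want to count. Undistortedness of a subgroup is not enough for this, because we need lengths exactly. In Section \ref{s:length} we obtain an exact bound from an operator norm, using the absolute values and exterior powers of Tits \cite{Ti2}. Second, the added generators must shorten nothing else. In Section \ref{s:compare} we remove them from all other geodesic words by sliding powers of $g$ from one letter to another.

This reduces the theorem to a count of products of two finite subsets of the centralizer. In Section \ref{s:count} we choose these subsets in a free monoid so that the resulting series has infinitely many poles. That way of proving transcendence is taken from Flajolet's work on context-free languages \cite{Fla}. Section \ref{s:final} finishes the proofs.

Garrabrant and Pak \cite{GP} proved a result of a similar flavor for cogrowth: the number of words representing the identity in a subgroup of $\SL_4(\ZZ)$ need not have a D-finite generating series. Their count takes place within the subgroup, whereas ours involves every element of the ambient lattice.

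\section{Preliminaries}\label{s:prelim}

We use two facts about D-finite series; see \cite{Sta}. First, they form a subring of $\CC[[t]]$ that contains all algebraic series, and in particular all rational ones. The second fact is the following.

\begin{lemma}\label{poles}
Let $R$ be meromorphic on a connected open set $\Omega\subset\CC$ and holomorphic at $0\in\Omega$. If the Taylor series of $R$ at $0$ is D-finite, then $R$ has finitely many poles in $\Omega$.
\end{lemma}

\begin{proof}
An equation $p_rR^{(r)}+\dots+p_0R=0$ with $p_r\ne0$ that holds near $0$ holds on all of $\Omega$. At a pole of $R$ where $p_r$ does not vanish, the first term would have a pole of higher order than all the others. So every pole is a zero of $p_r$.
\end{proof}

Let $X$ and $Y$ be disjoint finite subsets of a group or monoid. For $k\ge1$ consider the product sets
\[
P_k=X^k,\qquad Q_k=\bigcup_{i=0}^{k-1}X^i\,Y\,X^{k-1-i}.
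\]
Thus $Q_k$ consists of the products of $k$ factors of which one is in $Y$ and the rest are in $X$. Define
\begin{equation}\label{defh}
h_{X,Y}(t)=\sum_{k\ge1}|Q_k\setminus P_k|\,t^k.
\end{equation}

In Sections \ref{s:length} and \ref{s:compare}, $\Gamma$ is a finitely generated group and $g\in\Gamma$ satisfies hypothesis (1) of Theorem \ref{main}. We write $C$ for the centralizer of $g$ in $\Gamma$, and $L=[C,C]$ for its commutator subgroup.

\section{A length function adapted to $g$}\label{s:length}

The purpose of this section is to find a subadditive function on $\Gamma$ that measures progress along $\langle g\rangle$ with no additive error.

\begin{proposition}\label{length}
There is a function $\nu:\Gamma\to\RR$ such that:
\begin{enumerate}
\item $\nu(1)=0$, and $\nu(\gamma\gamma')\le\nu(\gamma)+\nu(\gamma')$ for all $\gamma,\gamma'\in\Gamma$;
\item $\nu(g^mz)\ge|m|$ for all $m\in\ZZ$ and $z\in L$;
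\item for each $z\in L$, we have $\nu(g^mz)=|m|$ for all but finitely many $m\in\ZZ$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\rho$ be a representation as in hypothesis (1). The entries of the matrices $\rho(\gamma)$ and the eigenvalues of $\rho(g)$ generate a finitely generated field $K$. In such a field, every non-zero element that is not a root of unity has modulus different from $1$ for some absolute value \cite[Lemma 4.1]{Ti2}. Fix an absolute value for which some eigenvalue of $\rho(g)$ has modulus different from $1$.

Let $W$ be the direct sum of $\rho$ and its dual. Let $r>1$ be the largest modulus of an eigenvalue of $g$ on $W$, and let $d$ be the number of eigenvalues of that modulus, counted with multiplicity. Then the smallest modulus is $r^{-1}$, and it also occurs $d$ times.

Put $V=\bigwedge^dW$ and $\lambda=r^d$. On $V$, the element $g$ has exactly one eigenvalue of modulus $\lambda$ and exactly one of modulus $\lambda^{-1}$, counted with multiplicity. All other moduli lie strictly between these two. Grouping generalized eigenspaces gives
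\[
V=V_+\oplus V_0\oplus V_-,\qquad \dim V_+=\dim V_-=1.
\]
The centralizer $C$ preserves each summand. Hence $L$ acts trivially on the lines $V_+$ and $V_-$.

Give $V$ the maximum norm in a basis adapted to this decomposition, and let $\nu(\gamma)=\log_\lambda\|\gamma\|$, where $\|\cdot\|$ is the operator norm. Then (1) holds. For $z\in L$,
\[
\|g^mz\|=\max\bigl(\lambda^{|m|},\ \|g^mz|_{V_0}\|\bigr),
\]
which gives (2). The Jordan form of $g$ shows that $\|g^m|_{V_0}\|=o(\lambda^{|m|})$ as $|m|\to\infty$, which gives (3).
\end{proof}

By (1) and (2), the equation $g^mz=1$ with $z\in L$ forces $m=0$. So $g$ and $L$ generate the direct product $\langle g\rangle\times L$.

\section{Comparing two word metrics}\label{s:compare}

In this section we prove the following theorem.

\begin{theorem}\label{transfer}
Let $X,Y\subset L$ be disjoint finite sets, and let $B\subset\Gamma$ be finite. There are finite symmetric generating sets $S\subset S'$ of $\Gamma$, both containing $B$, such that
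\[
f_S(t)-f_{S'}(t)=2(t-1)\,h_{X,Y}(t).
\]
\end{theorem}

We first define $S$ and $S'$. We then list the elements whose length can change in passing from $S$ to $S'$, and finally check that each of them is shortened by exactly one.

\subsection{The generating sets}

Choose a finite symmetric generating set $T_0$ of $\Gamma$ that contains $B$, the element $g$, and all the elements
\begin{equation}\label{mixed}
g^iz^{-1}z',\quad g^iz'z^{-1}\qquad(|i|\le7,\ \ z,z'\in X\cup Y).
\end{equation}
Put
\[
T=\{g^i\tau g^j:\ \tau\in T_0,\ \ i,j\in\{-1,0,1\}\}.
\]
This is a finite symmetric generating set containing $T_0$. For every $\sigma\in T$,
\begin{equation}\label{absorb}
\{g\sigma,\,g^{-1}\sigma\}\cap T\ne\varnothing
\qquad\text{and}\qquad
\{\sigma g,\,\sigma g^{-1}\}\cap T\ne\varnothing.
\end{equation}

With $T$ fixed, use Proposition \ref{length}(3) to choose an integer $M>7$ so large that
\begin{equation}\label{choice}
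\begin{aligned}
\nu(\sigma)&<M-7&&\text{for }\sigma\in T,\\
\nu\bigl((g^{M-i}z)^{\pm1}\bigr)&=M-i&&\text{for }0\le i\le7,\ z\in X\cup Y.
\end{aligned}
\end{equation}
We call $g^{M-i}z$ the \emph{positive letter} with \emph{label} $z$ and \emph{deficit} $i$. Its inverse is a \emph{negative letter}. Labels, deficits and signs are well defined because the product $\langle g\rangle\times L$ is direct. By \eqref{choice}, none of these letters lies in $T$. All of them commute with $g$.

Define
\begin{align*}
E&=\{g^{M-i}x:\ x\in X,\ i\in\{0,3,4,5\}\}\ \cup\ \{g^{M-i}y:\ y\in Y,\ i\in\{3,4,6,7\}\},\\
N&=\{g^{M-5}y:\ y\in Y\},
\end{align*}
and set
\[
S=T\cup E\cup E^{-1},\qquad S'=S\cup N\cup N^{-1}.
\]
We call the elements of $N\cup N^{-1}$ \emph{new letters}. Since deficits $4$ and $6$ are allowed in $E$ for labels in $Y$,
\begin{equation}\label{neighbors}
gs\in S\quad\text{and}\quad g^{-1}s\in S\qquad\text{for every new letter }s.
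\end{equation}

\subsection{Removing new letters}

\begin{lemma}\label{remove}
Suppose that $|\gamma|_{S'}=k<|\gamma|_S$. Then $\gamma$ or $\gamma^{-1}$ equals $g^{kM-5}w$ for some $w\in Q_k\setminus P_k$.
\end{lemma}

\begin{proof}
Among the words of length $k$ over $S'$ that represent $\gamma$, choose one with as few new letters as possible. It contains at least one new letter. Fix an occurrence $s$ of one.

\emph{The word has no letter from $T$.} Otherwise there is an occurrence of some $\sigma\in T$ with no other letter of $T$ between it and $s$. The letters between them commute with $g$. If $\sigma$ is to the right of $s$, use \eqref{absorb} to choose $\epsilon=\pm1$ with $g^\epsilon\sigma\in T$, and replace $s$ and $\sigma$ by $sg^{-\epsilon}$ and $g^\epsilon\sigma$. If $\sigma$ is to the left of $s$, choose $\epsilon$ with $\sigma g^\epsilon\in T$, and replace $\sigma$ and $s$ by $\sigma g^\epsilon$ and $g^{-\epsilon}s$. The value and the length of the word are unchanged. By \eqref{neighbors} the number of new letters has dropped, a contradiction.

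\emph{All letters have the same sign.} Otherwise two adjacent letters have opposite signs. Their product has the form \eqref{mixed}, so it lies in $T$, and the word can be shortened. This contradicts $|\gamma|_{S'}=k$. After inverting the word if necessary, we may assume that all its letters are positive.

\emph{Every letter other than $s$ has deficit $0$.} Suppose that another letter has deficit $i\ne0$. Keep the labels of $s$ and of this letter, and change their deficits according to the table
\[
\begin{array}{c|ccccc}
\text{before}&(5,3)&(5,4)&(5,5)&(5,6)&(5,7)\\ \hline
\text{after}&(4,4)&(6,3)&(6,4)&(4,7)&(6,6)
\end{array}
\]
The total deficit is preserved, and so is the value of the word. The letter replacing $s$ lies in $E$. So does the other modified letter. Indeed, if $i\le5$, its deficit becomes $3$ or $4$, which is allowed for all labels. If $i\ge6$, its label is in $Y$, for which $6$ and $7$ are allowed. Again the number of new letters has dropped, a contradiction.

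Letters of deficit $0$ have labels in $X$. So the value of the word is $g^{kM-5}w$ with $w\in Q_k$. If $w=x_1\cdots x_k$ with all $x_j\in X$, then
\[
(g^{M-5}x_1)(g^Mx_2)\cdots(g^Mx_k)
\]
is a word of length $k$ over $S$ with the same value. This is excluded by $|\gamma|_S>k$. Hence $w\notin P_k$.
\end{proof}

\subsection{Excluding shortcuts}

\begin{lemma}\label{exact}
Let $k\ge1$, $w\in Q_k\setminus P_k$ and $\gamma=g^{kM-5}w$. Then $|\gamma|_{S'}=k$ and $|\gamma|_S=k+1$.
\end{lemma}

\begin{proof}
Write $w$ as a product of $k$ labels, one of them in $Y$. Giving that label deficit $5$ and the others deficit $0$ shows that $|\gamma|_{S'}\le k$. Giving it deficit $6$ instead, and appending the letter $g\in T$, shows that $|\gamma|_S\le k+1$.

Now let $\gamma=s_1\cdots s_l$ with $s_j\in S'$ and $l\le k$. By Proposition \ref{length},
\[
kM-5\le\nu(\gamma)\le\nu(s_1)+\dots+\nu(s_l).
\]
By \eqref{choice}, each term on the right is at most $M$. Since $M>5$, it follows that $l=k$, which proves $|\gamma|_{S'}=k$. It also follows that each term is at least $M-5$, so no $s_j$ lies in $T$.

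Thus all the $s_j$ lie in $\langle g\rangle\times L$. Their exponents of $g$ are at most $M$ and add up to $kM-5$, so each exponent is at least $M-5$. Therefore all the letters are positive, their deficits add up to $5$, and the product of their labels is $w$. Non-zero deficits are at least $3$, so one letter has deficit $5$ and the others have deficit $0$.

In $S$, the deficits $0$ and $5$ occur only with labels in $X$. If all the $s_j$ were in $S$, we would therefore have $w\in P_k$. This proves $|\gamma|_S>k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{transfer}]
The elements $(g^{kM-5}w)^{\pm1}$, with $k\ge1$ and $w\in Q_k\setminus P_k$, are pairwise distinct, since the exponent of $g$ determines both $k$ and the sign. By Lemma \ref{exact}, each contributes $t^{k+1}-t^k$ to $f_S-f_{S'}$. By Lemma \ref{remove}, every other element of $\Gamma$ has the same length for $S$ and for $S'$.
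\end{proof}

\section{Counting in a free monoid}\label{s:count}

We now choose $X$ and $Y$. In the free monoid on four symbols $a,b,c,d$, let
\[
X=\{d,\ c,\ ac,\ ba,\ abab\},\qquad Y=\{da\}.
\]
We refer to these six words as \emph{codewords}.

\begin{proposition}\label{count}
For these sets,
\[
h_{X,Y}(t)=r(t)-\sum_{n\ge1}\frac{t^n}{1-5t+t^{n+2}},
\]
where $r$ is a rational function.
\end{proposition}

No element of $X$ is a prefix of another. So each word in the submonoid $X^*$ generated by $X$ has a unique factorization into elements of $X$, which can be read from left to right. Put $Z=X\setminus\{d\}$. The coincidences we have to count all come from the identities
\begin{equation}\label{relation}
a\,(ba)^{2n}\,c=(abab)^n\,(ac)\qquad(n\ge0).
\end{equation}

\begin{lemma}\label{shift}
Let $w\in Z^*$. Then $aw\in Z^*$ if and only if the factorization of $w$ begins with an even number of copies of $ba$, possibly zero, followed by $c$.
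\end{lemma}

\begin{proof}
The condition is sufficient by \eqref{relation}. For the converse we use induction on the length of $w$. If $aw\in Z^*$, its first factor is $ac$ or $abab$. In the first case $w$ begins with the symbol $c$, so its first factor is $c$. In the second case $w$ begins with $bab$. The only codeword starting with $b$ is $ba$, so $w=(ba)(ba)w'$ with $w'\in Z^*$. Then $aw=(abab)(aw')$ with $aw'\in Z^*$, and the induction hypothesis applies to $w'$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{count}]
By a \emph{spelling} of length $k$ we mean a sequence of $k$ codewords in which $da$ occurs exactly once. Then $Q_k$ is the set of words that have a spelling of length $k$. Call a spelling \emph{special} if, for some $n\ge0$, the codeword $da$ is immediately followed by $2n$ copies of $ba$ and then by $c$.

Any word can be cut at the occurrences of the symbol $d$, as
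\[
w_0\,d\,w_1\,d\cdots d\,w_m\qquad\text{with } w_j\in\{a,b,c\}^*.
\]
It lies in $X^*$ exactly when all the $w_j$ lie in $Z^*$. Given a spelling of the word, the position of $da$ singles out an index $i\ge1$. For this index $w_i=aw$ with $w\in Z^*$, while $w_j\in Z^*$ for $j\ne i$. By Lemma \ref{shift}, the word lies in $X^*$ if and only if the spelling is special. We count the two kinds of words separately.

\emph{Words outside $X^*$.} These lie in no $P_k$. For such a word, $i$ is the only index with $w_i\notin Z^*$, so the word determines its spelling. The contribution to $h_{X,Y}$ is therefore the generating series of the spellings that are not special:
\begin{equation}\label{outside}
\frac{t}{(1-5t)^2}-\sum_{n\ge0}\frac{t^{2n+2}}{(1-5t)^2}.
\end{equation}
This is a rational function.

\emph{Words in $X^*$.} Let $\pi_n$ be the sequence of $n+2$ codewords consisting of $d$, then $n$ copies of $abab$, then $ac$. By \eqref{relation}, it represents the same word as the sequence of $2n+2$ codewords consisting of $da$, then $2n$ copies of $ba$, then $c$. Hence the special spellings of a word are obtained from its unique factorization over $X$ by making this substitution at one occurrence of some $\pi_n$.

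It follows that a word of $X^l$ lies in $Q_k$ if and only if $k=l+n$ for some $n\ge0$ such that $\pi_n$ occurs in its factorization as a consecutive block. It lies in $P_k$ if and only if $k=l$. The contribution of these words to $h_{X,Y}$ is thus
\begin{equation}\label{inside}
\sum_{n\ge1}t^n\Bigl(\frac1{1-5t}-A_n(t)\Bigr),
\end{equation}
where $A_n$ counts, by length, the finite sequences of elements of $X$ that avoid $\pi_n$.

It remains to find $A_n$, which is the simplest case of the pattern count in \cite{GO}. The codeword $d$ occurs in $\pi_n$ only at the start, so two occurrences of $\pi_n$ cannot overlap. Appending a codeword to an avoiding sequence gives either a non-empty avoiding sequence, or an avoiding sequence followed by $\pi_n$. Each sequence of either kind arises exactly once. Therefore
\[
5tA_n=(A_n-1)+t^{n+2}A_n,
\qquad\text{so}\qquad
A_n=\frac1{1-5t+t^{n+2}}.
\]
Adding \eqref{outside} and \eqref{inside} gives the proposition.
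\end{proof}

\begin{corollary}\label{notD}
The series $h_{X,Y}$ is not D-finite.
\end{corollary}

\begin{proof}
Put $q_n(t)=1-5t+t^{n+2}$. It suffices to show that $R=\sum_{n\ge1}t^n/q_n$ is not D-finite.

On the circle $|t|=1/2$ we have $|1-5t|\ge3/2>|t|^{n+2}$. By Rouch\'e's theorem, $q_n$ has exactly one zero $t_n$ in the disc $|t|<1/2$. Since $q_n(1/5)>0>q_n(1/4)$, this zero lies in the interval $(1/5,1/4)$. The $t_n$ are distinct, because $q_n-q_m$ has no zero in that interval when $n\ne m$.

Let $\Omega=\{|t|<1/2\}\setminus\{1/5\}$. On a compact subset of $\Omega$, the $|q_n|$ are bounded below by a positive constant for all large $n$, so the tail of the series converges uniformly there. Hence $R$ is meromorphic on $\Omega$ and holomorphic at $0$. At $t_n$ exactly one summand has a pole. So $R$ has infinitely many poles, and Lemma \ref{poles} applies.
\end{proof}

\section{Transcendence}\label{s:final}

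\begin{proof}[Proof of Theorem \ref{main}]
By hypothesis (2), the group $L$ contains the commutator subgroup of a non-abelian free group. It therefore contains four elements $a,b,c,d$ that generate a free monoid. Let $X,Y\subset L$ be the sets of Section \ref{s:count}.

Given a finite set $B\subset\Gamma$, Theorem \ref{transfer} provides generating sets $S$ and $S'$ containing $B$ with
\[
h_{X,Y}=\frac{f_S-f_{S'}}{2(t-1)}.
\]
If $f_S$ and $f_{S'}$ were both D-finite, then $h_{X,Y}$ would be D-finite, contrary to Corollary \ref{notD}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{universal}]
In $\Gamma=\SL_{n+2}(\ZZ)$, take
\[
g=\begin{pmatrix}2&1\\1&1\end{pmatrix}\oplus I_n.
\]
The copy of $\SL_n(\ZZ)$ in the lower block is perfect and commutes with $g$, so it lies in $L$. Let $X=U\cup\{1\}$, and let $Y$ be the sphere of radius $2$ in $(\Lambda,U)$. Then $P_k$ is the ball of radius $k$, and $Q_k\setminus P_k$ is the sphere of radius $k+1$. Hence $f_U=1+|U|\,t+t\,h_{X,Y}$, and Theorem \ref{transfer} gives the formula.
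\end{proof}

\appendix
\section{Centralizers in arithmetic groups}

Here we deduce Corollary \ref{lattices} from the structure theory of algebraic groups. Say that a group has property $(*)$ if it contains an element satisfying both hypotheses of Theorem \ref{main}.

\begin{lemma}\label{comm}
Property $(*)$ passes to finite index subgroups, to finite index overgroups, and to central extensions.
\end{lemma}

\begin{proof}
Let $g$ be the given element, and let $F$ be a non-abelian free group commuting with it. For a subgroup, take a power of $g$ and a finite index subgroup of $F$. For an overgroup, induce the representation. For a central extension, lift $g$ and $F$ to $\tilde g$ and $\tilde F$, and pull back the representation. The map $x\mapsto[\tilde g,x]$ is a homomorphism from $\tilde F$ to the center, so $\tilde g$ commutes with $[\tilde F,\tilde F]$.
\end{proof}

Let $\Gamma<G$ be an irreducible lattice, with $G$ of real rank at least $2$. By the Margulis arithmeticity theorem \cite{Mar}, there are a number field $k$ and an absolutely almost simple $k$-group $\bG$ with the following properties. The quotient of $\Gamma$ by its center has a finite index subgroup isomorphic to one of $\bG(\OO_k)$. The simple factors of $G$ are locally isomorphic to the non-compact groups $\bG(k_v)$, with $v$ archimedean. The $\QQ$-rank of $\Gamma$ is the $k$-rank of $\bG$.

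Arithmetic groups are finitely generated, and isogenies preserve them up to commensurability \cite{Bor,PR}. By Lemma \ref{comm}, it suffices to prove $(*)$ for $\bG(\OO_k)$. Call a connected semisimple $k$-group \emph{non-compact} if it is non-compact at some archimedean place.

\begin{lemma}\label{crit}
The group $\bG(\OO_k)$ has property $(*)$ if either
\begin{enumerate}
\item it contains a semisimple element of infinite order that commutes with a non-compact semisimple $k$-subgroup of $\bG$, or
\item $\bG$ contains two commuting non-compact semisimple $k$-subgroups.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\bH$ is non-compact and semisimple, then $\bH(\OO_k)$ is a lattice in a non-compact semisimple Lie group, by the theorem of Borel and Harish-Chandra. So it is not virtually solvable, and it contains a non-abelian free group \cite{Ti2}. In a faithful algebraic representation, a semisimple element of infinite order has an eigenvalue that is not a root of unity. This proves (1).

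For (2), it remains to find an element of $\bH(\OO_k)$ with such an eigenvalue, where $\bH$ is one of the two subgroups. If there were none, a neat finite index subgroup of $\bH(\OO_k)$ (see \cite[\S17]{Bor}) would consist of unipotent elements. It would then be nilpotent by Kolchin's theorem, which is impossible.
\end{proof}

Recall that two orthogonal roots are \emph{strongly orthogonal} if neither their sum nor their difference is a root. In that case the corresponding subgroups of type $A_1$ commute. Every reduced irreducible root system of rank at least $2$, other than $A_2$, contains such a pair. In rank at least $3$, take two non-adjacent simple roots. In $B_2$, take two orthogonal long roots. In $G_2$, take any two orthogonal roots.

\begin{proof}[Proof of Corollary \ref{lattices}(1)]
By \cite[Th\'eor\`eme 7.2]{BT}, $\bG$ contains a $k$-split semisimple subgroup whose roots are the relative roots $\alpha$ of $\bG$ for which $2\alpha$ is not a root. Unless the relative root system is $A_2$, we obtain a strongly orthogonal pair, and Lemma \ref{crit}(2) applies.

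Suppose that the relative root system is $A_2$. By the classification in \cite{Ti1}, either $\bG$ is isogenous to $\SL_3(D)$ for a central division algebra $D$ over $k$, or it has index ${}^1E_{6,2}^{28}$. In the latter case it is isogenous to the group preserving the determinant of $3\times3$ hermitian matrices over an octonion division algebra. It then contains a subgroup isogenous to $\SL_3(D)$, where $D$ is a quaternion subalgebra. So it is enough to verify the hypothesis of Lemma \ref{crit}(1) in $\SL_3(D)$.

If $D=k$, then by assumption $k$ is neither $\QQ$ nor imaginary quadratic, so it has a unit $\varepsilon$ of infinite order. The element $\diag(\varepsilon,\varepsilon,\varepsilon^{-2})$ commutes with $\SL_2$.

If $D$ has degree $d\ge2$, choose a cubic extension $\ell/k$ that has a complex place, and embed $\ell$ in $M_3(k)$. At least two places of $\ell$ lie over each archimedean place of $k$. By Dirichlet's theorem, $\ell$ therefore has a unit of infinite order and relative norm $1$. A power of it is integral in $\SL_3(D)$. It commutes with the $k$-subgroup $\mathrm{Res}_{\ell/k}\SL_1(D\otimes_k\ell)$. This subgroup is non-compact, since the complex place of $\ell$ contributes a factor $\SL_d(\CC)$.
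\end{proof}

\begin{proof}[Proof of Corollary \ref{lattices}(2)]
Fix an archimedean place $v$ at which $\bG$ has rank at least $2$. We verify the hypothesis of Lemma \ref{crit}(2).

\medskip\noindent\textbf{Case 1.} \emph{The type is $B_n$, $C_n$, $E_7$, $E_8$, $F_4$ or $G_2$.}
A group of one of these types splits over a totally imaginary quadratic extension $\ell/k$. Moreover, it has a maximal $k$-torus that splits over $\ell$, and on whose characters the non-trivial automorphism of $\ell/k$ acts by $-1$; see \cite{Wei} and \cite[Chapter 6]{PR}. Each pair of roots $\pm\alpha$ is then Galois invariant, so the associated subgroup $\bG_\alpha$ of type $A_1$ is defined over $k$.

If $v$ is complex, every $\bG_\alpha$ is non-compact, and any strongly orthogonal pair will do. If $v$ is real, the torus is compact at $v$. For a real semisimple group with a compact maximal torus, the real rank equals the largest size of a set of pairwise strongly orthogonal non-compact roots \cite{Sug}. So there is a strongly orthogonal pair $\alpha,\beta$ with both $\bG_\alpha(k_v)$ and $\bG_\beta(k_v)$ non-compact.

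\medskip\noindent\textbf{Case 2.} \emph{The type is $D_n$ with $n\ge5$.}
Up to isogeny, $\bG$ is the special isometry group of a quadratic form over $k$, or of a skew-hermitian form over a quaternion algebra \cite{Ti1}. At $v$ it becomes $\SO(p,q)$ with $2\le p\le q$ and $p+q=2n$, or $\SO^*(2n)$, or $\SO_{2n}(\CC)$. In these three cases, the form over $k_v$ has a non-degenerate subspace $W$ such that $W\oplus W^\perp$ gives the subgroup
\begin{gather*}
\SO(1,3)\times\SO(p-1,q-3),\qquad \SO^*(4)\times\SO^*(2n-4),\\
\text{or}\quad \SO_4(\CC)\times\SO_{2n-4}(\CC),
\end{gather*}
respectively. Each of these factors is semisimple and non-compact. The isometry types of $W$ and $W^\perp$ do not change under small perturbations of $W$. Since $k$ is dense in $k_v$, we may take $W$ to be defined over $k$, which gives the two commuting subgroups.
\end{proof}

\end{document}
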